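\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\GrMod}{\operatorname{GrMod}}
\newcommand{\qgr}{\operatorname{qgr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\uHom}{\underline{\operatorname{Hom}}}
\newcommand{\uExt}{\underline{\operatorname{Ext}}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\GKdim}{\operatorname{GKdim}}
\newcommand{\Db}{\mathsf{D}^{b}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\La}{\Lambda}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\wt}{\widetilde}
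\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}

\keywords{Twisting systems, Quantum projective spaces, Derived equivalences, AS-regular algebras}
\subjclass[2020]{14A22, 14F08, 16S38, 16W50.}

\begin{document}
\title[Twisted algebras and derived equivalences]
{Twisted algebras and derived equivalences of quantum projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Twisting a graded algebra does not change its noncommutative projective scheme, and the converse is a basic problem in the classification of quantum projective spaces. In this paper, we prove the converse, assuming only an equivalence of derived categories, for every quantum polynomial algebra that lies in an irreducible family with a commutative or skew polynomial algebra. There is no restriction on the dimension and no genericity assumption. As applications, we obtain a derived Torelli theorem for Sklyanin algebras of all dimensions and a derived form of a conjecture of Vit\'oria.
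\end{abstract}
\maketitle

\section{Introduction}
Artin and Zhang \cite{AZ} attached to a noetherian graded algebra $A$ the category $\qgr A$, which plays the role of the category of coherent sheaves. It is called a quantum projective space when $A$ is a quantum polynomial algebra. By a theorem of Zhang \cite{Z}, a twisted algebra $A^{\theta}$ defines the same category as $A$. The reconstruction problem asks whether this is the only ambiguity: if two quantum polynomial algebras define equivalent categories, or equivalent derived categories, must one be a twisted algebra of the other?

For equivalences between quantum projective planes the answer is affirmative (\cite[Section 11]{SV}, with a proof in \cite{AOU}). In higher dimension, Mori \cite{Mo} showed that the point scheme is an invariant of the noncommutative projective scheme. Vit\'oria conjectured an affirmative answer for isomorphisms between the projective schemes of skew polynomial algebras (\cite[Conjecture 5.7]{V}), and Higashitani and Ueyama \cite{HU1} confirmed this when all parameters are $\pm1$. For derived categories the model is the theorem of Bondal and Orlov \cite{BO}. A noncommutative version in a preprint of Mizuno \cite{Mi} passes from $\Db(\qgr A)$ to $\qgr A$. It does not recover the algebra, and we do not use it.

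Matsuno \cite{Ma}, building on \cite{Mo} and \cite{CG}, classified the twisted algebras of a geometric algebra $\mathcal{A}(E,\sigma)$. A twisting system need not be written down. It suffices to find a compatible sequence of linear maps in degree one (see Lemma \ref{lem.seq}). In Matsuno's setting these maps are the automorphisms $(\tau\sigma)^{i}\sigma^{-i}$ of the point variety $E$.

In this paper, we extract such a sequence from a derived equivalence. This solves the reconstruction problem, in its derived form and in every dimension, for all noncommutative deformations of projective space. Precisely, let $A$ be a quantum polynomial algebra lying in an irreducible family with a commutative or skew polynomial algebra, and let $A'$ be any noetherian Artin-Schelter regular domain. We prove that $\Db(\qgr A)\simeq\Db(\qgr A')$ if and only if $A'$ is isomorphic to a twisted algebra of $A$ (see Theorem \ref{thm.main}). Quantum polynomial algebras that lie in no such family are not covered.

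Two difficulties arise. The point variety need not determine the relations, and a derived equivalence need not send $\cO$ to a shift of an object of $\qgr A$ (see Example \ref{exa.sph}). We therefore work with the double dual of the rank one cohomology of the image of $\cO(i)$. We first deform this image to the generic member of the family. There, the size of its endomorphism ring shows that a second Chern number of the double dual has one sign, while a Bogomolov inequality, inherited from the skew polynomial member, gives the other sign. The case of equality forces the double dual to be free, and its generators produce the required linear maps.

The theorem applies to Sklyanin algebras of every dimension and to graded Clifford algebras (see Corollary \ref{cor.list}). It contains Vit\'oria's conjecture (see Corollary \ref{cor.skew}). Combined with \cite{Ma}, it lists all the regular coordinate rings when $A$ is geometric (see Corollary \ref{cor.geom}).

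\section{Preliminary}
We work over an algebraically closed field $k$, except in Section 3, where other fields occur. The characteristic is arbitrary, except in Theorem \ref{thm.Ma} and Section 5. Algebras over a field are connected graded, and functors are $k$-linear. The category of all graded right $A$-modules is $\GrMod A$. Otherwise, a module is a finitely generated graded right module, and a free module is a finite sum of shifts $A(i)$. We write $\Hom$ for maps of degree zero, $\uHom(M,N)=\bigoplus_j\Hom(M,N(j))$, and similarly $\Ext$ and $\uExt$. We set $M^{\ast}=\uHom(M,A)$. An integer sequence which is $O(j^{e})$ with $e<0$ is zero for $j\gg0$.

\subsection{Twisting systems and geometric algebras}
\begin{defin}[\cite{Z}]
A {\it twisting system} on $A$ is a sequence $\theta=\{\theta_i\}_{i\in\ZZ}$ of graded linear automorphisms with $\theta_i(a\theta_m(b))=\theta_i(a)\theta_{i+m}(b)$ for $a\in A_m$, $b\in A$. The {\it twisted algebra} $A^{\theta}$ is the space $A$ with the product $a\ast b=a\theta_m(b)$.
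\end{defin}

There is an equivalence $\GrMod A\simeq\GrMod A^{\theta}$ sending $A$ to $A^{\theta}$, and twisting preserves the class of noetherian Artin-Schelter regular domains (\cite[Sections 3 and 5]{Z}). The following criterion goes back to \cite{Z}, and is the algebraic form of the one used in \cite{Mo,CG,Ma}.

\begin{lem}\label{lem.seq}
Let $A=T(V)/(R)$ and $A'=T(V')/(R')$ be quadratic algebras. If there are linear isomorphisms $\tau_i:V'\to V$ with $(\tau_i\otimes\tau_{i+1})(R')=R$ for every $i\in\ZZ$, then $A'$ is isomorphic to a twisted algebra of $A$.
\end{lem}

\begin{proof}
The maps $\tau_i\otimes\cdots\otimes\tau_{i+m-1}$ induce graded linear isomorphisms $f_i:A'\to A$ with $f_i(ab)=f_i(a)f_{i+m}(b)$ for $a\in A'_m$. It follows that $\theta_i:=f_if_0^{-1}$ is a twisting system and that $f_0:A'\to A^{\theta}$ is an isomorphism of algebras.
\end{proof}

A quadratic algebra $T(V)/(R)$ is {\it geometric}, and is denoted by $\mathcal{A}(E,\sigma)$, if the zero set of $R$ in $\PP(V^{\ast})\times\PP(V^{\ast})$ is the graph of an automorphism $\sigma$ of a reduced closed subscheme $E\subset\PP(V^{\ast})$, and $R$ consists of all bilinear forms vanishing on this graph. Let $M(E,\sigma)$ be the set of automorphisms $\tau$ of $\PP(V^{\ast})$ with $\tau(E)=E$ such that $(\tau|_E\sigma)^{i}\sigma^{-i}$ extends to an automorphism of $\PP(V^{\ast})$ for every $i\in\ZZ$.

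\begin{thm}[{\cite[Theorem 3.5]{Ma}}]\label{thm.Ma}
Assume that $\operatorname{char}k=0$. Up to isomorphism, the twisted algebras of a geometric algebra $\mathcal{A}(E,\sigma)$ are the algebras $\mathcal{A}(E,\tau|_E\sigma)$ with $\tau\in M(E,\sigma)$.
\end{thm}

\subsection{Quantum polynomial algebras}
\begin{defin}
An algebra $A$ is {\it Artin-Schelter regular} ({\it AS-regular}) of dimension $g$ and parameter $\ell$ if it has global dimension $g$ and finite Gelfand-Kirillov dimension, $\uExt^{g}(k,A)\cong k(\ell)$, and $\uExt^{p}(k,A)=0$ for $p\neq g$. A {\it quantum polynomial algebra} of dimension $n$ is a noetherian AS-regular domain of dimension $n$ with Hilbert series $H_A(t)=(1-t)^{-n}$. We always assume $n\ge2$.
\end{defin}

Such an algebra is Koszul and has parameter $n$. Thus $A=T(V)/(R)$ with $\dim V=n$ and $\dim R=\binom n2$. The basic examples are the {\it skew polynomial algebras}
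$$S_{\al}=k\langle x_1,\dots,x_n\rangle/(x_ix_j-\al_{ij}x_jx_i),\qquad \al_{ii}=\al_{ij}\al_{ji}=1.$$
They are Auslander regular and Cohen-Macaulay (see \cite[Section 5]{L}). In particular, for every nonzero module $M$,
\begin{equation}\label{eq.CM}
\GKdim\uExt^{p}(M,S_{\al})\le n-p,\qquad \uExt^{p}(M,S_{\al})=0\ \text{ for } p<n-\GKdim M.
\end{equation}

Let $\mathcal{X}_n$ be the set of subspaces $R\subset V\otimes V$ of dimension $\binom n2$ such that $\dim (T(V)/(R))_j\ge\binom{n+j-1}{j}$ for all $j$. It is closed in the Grassmannian.

\begin{defin}\label{defin.def}
A quantum polynomial algebra $T(V)/(R)$ is a {\it deformation of a skew polynomial algebra} if $R$ and the space of relations of some $S_{\al}$ lie on a common irreducible component of $\mathcal{X}_n$.
\end{defin}

This holds whenever the two algebras are fibers of a flat family of quadratic algebras over an irreducible variety. The deformation is not required to be small or generic.

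Let $A$ be a quantum polynomial algebra with graded quotient ring $Q$. A module $M$ has a finite free resolution, so $H_M(t)=q_M(t)(1-t)^{-n}$ with $q_M\in\ZZ[t^{\pm1}]$. Its {\it rank} is $\dim_Q(M\otimes_AQ)=q_M(1)$, and $M$ has rank zero if and only if $\dim M_j=O(j^{n-2})$. For a bounded complex $P$ of modules, we set
$$\rho(P):=\sum_p\rank H^p(P).$$

\subsection{Derived categories}
For a noetherian algebra $A$, let $\qgr A$ be the category of modules modulo those of finite dimension. We write $\pi$ for the quotient functor and $\cO(i)=\pi A(i)$. When $A$ is a quantum polynomial algebra, $\rho(P)$ depends only on $\pi P\in\Db(\qgr A)$.

We collect some known facts. Let $A$ be a noetherian AS-regular algebra of dimension $g\ge2$ and parameter $\ell$, and let $A^e=A\otimes A^{\rm op}$.

\begin{enumerate}[{\rm (F1)}]
\item We have $\Hom(\cO(i),\cO(j))=A_{j-i}$, and $\Ext^p(\cO(i),\cO(j))=0$ if $p>0$ and $j-i>-\ell$ (\cite[Theorem 8.1]{AZ}). Consequently, let $P,P'$ be bounded complexes of free modules such that $j-i>-\ell$ whenever $A(i)$ occurs in $P$ and $A(j)$ occurs in $P'$. Then
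$$H^p\Hom^{\bullet}(P,P')=\Hom(\pi P,\pi P'[p])\quad\text{for all }p.$$

\item A {\it Beilinson complex} is a bounded complex of finite sums of $A,A(1),\dots,A(\ell-1)$. The functor $\pi$ identifies the homotopy category of Beilinson complexes with $\Db(\qgr A)$. Moreover, $1/H_A(t)$ is a polynomial of degree $\ell$ and $K_0(\qgr A)=\ZZ[t^{\pm1}]/(1/H_A(t))$, where $t^i=[\cO(-i)]$. This follows from (F1) and the minimal resolution of $k$ (see \cite{MM}).

\item The bimodule $A$ has a finite resolution by finitely generated free $A^e$-modules, $\uExt^p_{A^e}(A,A^e)=0$ for $p\ne g$, and $\uExt^g_{A^e}(A,A^e)\cong A_{\mu}(\ell)$ for a graded automorphism $\mu$ (\cite[Lemma 1.2]{RRZ}). Set $\Theta=\Theta_A:=-\otimes_AA_{\mu}(\ell)$. Then $\Theta^{-1}[g-1]$ is the Serre functor of $\Db(\qgr A)$ (\cite[Section 8]{VdB}, \cite[Theorem A.4]{DV}). Note that $\Theta A(i)\cong A(i+\ell)$.
\end{enumerate}

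\section{A Bogomolov inequality for quantum polynomial algebras}
In this section, we allow quantum polynomial algebras over any field. For a module $M$ of rank one, the Laurent polynomial $q_M(t)q_M(t^{-1})$ has value $1$ and derivative $0$ at $t=1$. We define an integer $\ga(M)$ by
$$q_M(t)q_M(t^{-1})\equiv1+\ga(M)(1-t)^2\pmod{(1-t)^3}.$$
It does not change when $M$ is shifted. For the ideal of a subvariety of codimension $2$ and degree $e$ in a commutative projective space, it is $-2e$.

\begin{defin}
Let $A$ be a quantum polynomial algebra of dimension $n$. A nonzero graded right ideal $I$ is {\it good} if either $\ga(I)<0$, or else $\ga(I)=0$, $I^{\ast}$ is free and $\uExt^1(I,A)=0$. We say that $A$ satisfies (B) if
\begin{enumerate}[{\rm (B1)}]
\item $\dim\uExt^p(M,A)_j=O(j^{n-p-1})$ for every module $M$ and every $p\ge0$, and
\item every nonzero graded right ideal is good.
\end{enumerate}
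\end{defin}

Condition (B2) is a Bogomolov inequality in rank one, together with its case of equality. For quantum planes, an inequality of this kind appears in \cite{DV}. The next lemma is the reason for introducing (B).

\begin{lem}\label{lem.free}
Let $A$ be a quantum polynomial algebra of dimension $n$ satisfying {\rm (B)}, and let $\Psi=-\otimes_AA_{\nu}(n)$ for a graded automorphism $\nu$. Let $H$ be a module of rank one and $N=H^{\ast\ast}$. If
$$\dim\Hom(N,\Psi^mN)\ge\dim A_{nm}\quad\text{for all }m\ge0,$$
then $H^{\ast}$ is free of rank one.
\end{lem}

\begin{proof}
The natural map $H^{\ast}\to N^{\ast}$ is a split injection of torsion-free modules of rank one, hence an isomorphism. It is therefore enough to show that $N^{\ast}$ is free. Dualizing a presentation of $H^{\ast}$ shows that $N$ is a second syzygy. If $n=2$, then $N$ is free, so assume $n\ge3$.

By (B1), $\dim\uExt^p(N,A)_j=O(j^{n-4})$ for $p\ge1$. Let $G_{\bullet}\to N$ be a finite free resolution. Then $\Psi^mN$ has a resolution with terms $G_l(nm)$, so for $p\geq1$,
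$$\dim\Ext^p(N,\Psi^mN)\le\sum_{l\ge0}\dim\Ext^{p+l}(N,G_l(nm))=O(m^{n-4}).$$
Using $G_{\bullet}$ in the first variable, we see that $\sum_p(-1)^p\dim\Ext^p(N,\Psi^mN)$ is the coefficient of $t^{nm}$ in $q_N(t^{-1})q_N(t)(1-t)^{-n}$. Hence
$$\dim\Hom(N,\Psi^mN)=\dim A_{nm}+\ga(N)\frac{(nm)^{n-3}}{(n-3)!}+O(m^{n-4}),$$
and the hypothesis gives $\ga(N)\ge0$. As $N$ is torsion-free of rank one, a shift of $N$ is isomorphic to a right ideal. By (B2), $\ga(N)=0$ and $N^{\ast}$ is free.
\end{proof}

Let $\oo$ be a discrete valuation ring with uniformizer $s$ and fraction field $K$. A bar denotes reduction modulo $s$, and a subscript $K$ denotes $-\otimes_{\oo}K$. For a complex $C$ of finite free $\oo$-modules, there are natural exact sequences
\begin{equation}\label{eq.uc}
0\to H^p(C)/sH^p(C)\to H^p(\overline{C})\to\{x\in H^{p+1}(C)\mid sx=0\}\to0.
\end{equation}
Thus $\dim H^p(C_K)\le\dim H^p(\overline{C})$, and $H^p(\overline{C})=0$ implies $H^p(C)=0$. If $\overline{C}$ has cohomology in only one degree $p$, then $H^p(C)$ is free with reduction $H^p(\overline{C})$. We apply these facts to graded complexes one degree at a time.

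\begin{defin}
A {\it family} over $\oo$ is an $\mathbb{N}$-graded $\oo$-algebra $\La$ such that $\La_0=\oo$, every $\La_j$ is finite free over $\oo$, and $\overline{\La}$ is a quantum polynomial algebra.
\end{defin}

\begin{lem}\label{lem.fam}
Let $\La$ be a family over $\oo$.
\begin{enumerate}[{\rm (1)}]
\item $\La$ is noetherian and $\La_K$ is a quantum polynomial algebra.
\item Let $I$ be a nonzero graded right ideal of $\La_K$, and let $I_0$ be the image of $I\cap\La$ in $\overline{\La}$. If $I_0$ is good, then $I$ is good.
\item If $\overline{\La}$ satisfies {\rm (B)}, then so does $\La_K$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $J\subset\La$ be a graded right ideal. The images in $\overline{\La}$ of the right ideals $\{a\mid s^ra\in J\}$ form an ascending chain, which is constant from some $r_0$ on. For each $r\le r_0$, lift finitely many homogeneous generators of the $r$-th image to elements $a$ with $s^ra\in J$. These elements $s^ra$ generate a right ideal $J'\subset J$. By induction on $r$ we have $J_j\subset J'_j+s^r\La_j$ for all $r$, so $J=J'$ by Krull's intersection theorem. The same argument applies on the left, so $\La$ is noetherian. It is a domain because $\overline{\La}$ is.

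If a $\La$-module $M$ has no $s$-torsion, a resolution of $M$ by finitely generated free modules reduces to a resolution of $\overline{M}$. So \eqref{eq.uc} applies to the complexes computing $\uExt^{\bullet}(M,\La)$ and $\operatorname{Tor}_{\bullet}(M,\oo)$. Taking $M=\oo$, we find that $\La_K$ is AS-regular of the same dimension as $\overline{\La}$. The two Hilbert series agree.

(2) Put $J=I\cap\La$. Since $J\cap s\La=sJ$, we have $\overline{J}\cong I_0$, so $\ga(I)=\ga(I_0)\le0$. Suppose that this number is zero. Then $\uExt^1(I_0,\overline{\La})=0$, and \eqref{eq.uc} gives $\uExt^1(J,\La)=0$ and $J^{\ast}/sJ^{\ast}\cong I_0^{\ast}$. By Nakayama's lemma in each degree, $J^{\ast}$ is cyclic. Hence $\uExt^1(I,\La_K)=0$, and $I^{\ast}$ is cyclic and torsion-free, so it is free.

(3) Every $\La_K$-module is $M_K$ for a $\La$-module $M$ without $s$-torsion, and
$$\dim\uExt^p(M_K,\La_K)_j\le\dim\uExt^p(\overline{M},\overline{\La})_j.$$
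This gives (B1), and (2) gives (B2).
\end{proof}

The use of $\uExt^1$ in (2) is modeled on the Grothendieck-Lefschetz argument for Picard groups.

\begin{lem}\label{lem.skew}
A skew polynomial algebra $S$ over any field $\kappa$ satisfies {\rm (B)}.
\end{lem}

\begin{proof}
Condition (B1) follows from \eqref{eq.CM}. For (B2), first let $I$ be spanned by monomials. Write $I=fJ$, where $f$ is a monomial and $J$ is a monomial right ideal whose monomials have no common variable. Then $I$ is a shift of $J$. Since $S/J$ has the Hilbert series of the corresponding commutative quotient,
$$q_{S/J}(t)\equiv e(1-t)^2\pmod{(1-t)^3}$$
with $e\ge0$, and $e=0$ only if $J=S$ or $\GKdim S/J\le n-3$. Thus $\ga(I)=-2e\le0$. If $e=0$, then $\uExt^p(S/J,S)=0$ for $p\le2$ by \eqref{eq.CM}, so $J^{\ast}\cong S$ and $\uExt^1(J,S)=0$. Hence $I$ is good.

Now let $I$ be arbitrary and fix $i$. Put $\oo=\kappa[s]_{(s)}$ and $\La=S\otimes\oo$. Let $I'$ be the image of $I\otimes K$ under the automorphism of $\La_K$ which multiplies $x_i$ by $s$ and fixes the other variables. The right ideal $I'_0\subset S$ is spanned by the components of lowest $x_i$-degree of elements of $I$. If $I'_0$ is good, then $I'$ is good by Lemma \ref{lem.fam} (2). Then $I$ is good, because goodness is unaffected by automorphisms and by extension of the field. The ideal $I'_0$ is homogeneous for the $x_i$-degree, and it is homogeneous for the $x_j$-degree whenever $I$ is. Performing this step for $i=1,\dots,n$ reduces us to the monomial case.
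\end{proof}

\begin{thm}\label{thm.generic}
Let $A$ be a quantum polynomial algebra over $k$ which is a deformation of a skew polynomial algebra. Then there is a family $\La$ over $k[[s]]$ such that $\overline{\La}\cong A$ and $\La_K$ satisfies {\rm (B)}, where $K=k((s))$.
\end{thm}

\begin{proof}
Any two points of an irreducible variety lie on an irreducible curve. So there are a smooth connected curve $Y$, a morphism $Y\to\mathcal{X}_n$ (possibly constant), and points $a,b\in Y$ that map to the relations of $A$ and of some $S_{\al}$. Let $\La_Y$ be the corresponding sheaf of quadratic algebras on $Y$. The fibers of its component of degree $j$ have dimension at least $\binom{n+j-1}{j}$, with equality at $a$ and $b$. This component is therefore free at $a$ and at $b$. Base change to $\widehat{\cO}_{Y,a}\cong k[[s]]$ gives a family $\La$ with $\overline{\La}\cong A$, and $K$ contains the function field $k(Y)$.

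Let $K_1\subset K$ be a finitely generated extension of $k(Y)$. The valuation of $k(Y)$ at $b$ extends to a discrete valuation of $K_1$: take the Gauss valuation on a purely transcendental subextension over which $K_1$ is finite, and extend it to $K_1$. Over its valuation ring, $\La_Y$ gives a family whose reduction is $S_{\al}$ over an extension of $k$. By Lemmas \ref{lem.skew} and \ref{lem.fam} (3), the algebra $\La_Y\otimes K_1$ satisfies (B).

Since $\La_K$ is noetherian, each of its modules and right ideals is defined over some such $K_1$. Hilbert series and $\uExt$ commute with extension of the field, so $\La_K$ satisfies (B).
\end{proof}

\section{Twisted algebras from derived equivalences}
In this section, we prove the main theorem. We first show that a derived equivalence preserves the dimension and the invariant $\rho$.

\begin{lem}\label{lem.dim}
Let $A$ be a quantum polynomial algebra of dimension $n$, let $A'$ be a noetherian AS-regular domain, and let $F:\Db(\qgr A')\to\Db(\qgr A)$ be a triangle equivalence. Then $A'$ is a quantum polynomial algebra of dimension $n$, and $F\Theta_{A'}\cong\Theta_AF$.
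\end{lem}

\begin{proof}
Let $g$ and $\ell$ be the dimension and the parameter of $A'$. If $g\le1$, then $A'$ is $k$ or $k[x]$ and $\qgr A'$ is semisimple. This is impossible, since the nonzero maps $\cO\to\cO(1)$ in $\qgr A$ are not isomorphisms. So $g\ge2$.

An equivalence commutes with Serre functors, so $F\Theta_{A'}^m\cong\Theta_A^mF[m(g-n)]$. With $X=F(\cO)$, we get
$$A'_{m\ell}\cong\Hom(X,\Theta_A^mX[m(g-n)])\qquad(m\ge0).$$
The left side is nonzero for infinitely many $m$. Represent $X$ by a Beilinson complex. By (F1), the right side vanishes for $m\gg0$ unless $g=n$. Hence $g=n$.

Comparing the ranks of $K_0$ in (F2) gives $\ell=n$. The functor $\Theta_A$ acts on $\mathbb{C}[t]/(1-t)^n$ as multiplication by $t^{-n}$, which is a single Jordan block. The same then holds for $\Theta_{A'}$ on $\mathbb{C}[t]/(h)$, where $h=1/H_{A'}$, so $h$ has only one root. Since $h\in\ZZ[t]$ has constant term $1$ and leading coefficient $\pm1$, it is $(1\pm t)^n$. As $H_{A'}$ has nonnegative coefficients, $h=(1-t)^n$.
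\end{proof}

\begin{lem}\label{lem.rank}
Let $A$ be a quantum polynomial algebra of dimension $n$ and $X\in\Db(\qgr A)$. Then, as $m\to\infty$,
$$\sum_p\dim\Hom(X,\Theta^mX[p])=\rho(X)^2\frac{(nm)^{n-1}}{(n-1)!}+O(m^{n-2}).$$
In particular, the equivalence $F$ in Lemma \ref{lem.dim} preserves $\rho$.
\end{lem}

\begin{proof}
For bounded complexes $P,P'$ of free modules, put
$$h_m(P,P')=\sum_p\dim H^p\Hom^{\bullet}(P,\Theta^mP').$$
This function is subadditive on triangles in each variable. If $\rho(P')=0$, filtering $P$ by its terms gives $h_m(P,P')=O(m^{n-2})$. If $\rho(P)=0$, then $P\otimes_AQ$ is acyclic, so the complex $P^{\ast}$ of left modules also has cohomology of rank zero. Filtering $P'$ by its terms gives the same bound.

Let $P$ be a Beilinson complex representing $X$. By (F1), the sum in the statement is $h_m(P,P)$ for $m\ge0$. Choose homogeneous cocycles whose classes form a basis of $H^{\bullet}(P)\otimes_AQ$. They define a map $P_0\to P$, where $P_0$ is a complex of free modules with zero differential and total rank $\rho(X)$. Its cone $C$ has $\rho(C)=0$. Therefore
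$$|h_m(P,P)-h_m(P_0,P_0)|\le h_m(C,P)+h_m(P_0,C)=O(m^{n-2}).$$
Finally, $h_m(P_0,P_0)$ is a sum of $\rho(X)^2$ numbers of the form $\dim A_{nm+e}$ with $e$ fixed.
\end{proof}

The next lemma is standard deformation theory.

\begin{lem}\label{lem.lift}
Let $\La$ be a family over $\oo=k[[s]]$, and let $A=\overline{\La}$ have dimension $n$.
\begin{enumerate}[{\rm (1)}]
\item There is a graded automorphism $\wt{\mu}$ of $\La$ such that $\wt{\Theta}:=-\otimes_{\La}\La_{\wt{\mu}}(n)$ reduces to $\Theta_A$.
\item A bounded complex $P$ of free $A$-modules with $H^2\Hom^{\bullet}(P,P)=0$ is the reduction of a bounded complex of free $\La$-modules.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Put $\La^e=\La\otimes_{\oo}\La^{\rm op}$. We lift the finite free $A^e$-resolution of $A$ to a $\La^e$-resolution of $\La$ one term at a time. At each step, the lifted map is onto by Nakayama's lemma, and its kernel is $\oo$-free in each degree and reduces to the old kernel. Dualize this resolution. By (F3) and \eqref{eq.uc}, the bimodule $U=\uExt^n_{\La^e}(\La,\La^e)$ is $\oo$-free in each degree, and $\overline{U}\cong A_{\mu}(n)$. A lift of the generator of $\overline{U}$ generates $U$ freely on each side, by Nakayama's lemma and a comparison of ranks. Hence $U\cong\La_{\wt{\mu}}(n)$ for some $\wt{\mu}$.

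(2) Lift the terms of $P$, and let $d$ be a lift of the differential with $d^2=s^re$, where $r\ge1$. Then $\overline{e}$ is a $2$-cocycle, so $e\equiv du+ud\pmod s$ for some $u$ of cohomological degree one. The square of $d-s^ru$ is divisible by $s^{r+1}$. These corrections converge because each $\La_j$ is complete.
\end{proof}

\begin{thm}\label{thm.main}
Let $A$ be a quantum polynomial algebra which is a deformation of a skew polynomial algebra, and let $A'$ be a noetherian AS-regular domain. Then the following are equivalent.
\begin{enumerate}[{\rm (1)}]
\item $\Db(\qgr A')\simeq\Db(\qgr A)$ as triangulated categories.
\item $\qgr A'\simeq\qgr A$.
\item $\GrMod A'\simeq\GrMod A$.
\item $A'$ is isomorphic to a twisted algebra of $A$.
\end{enumerate}
\end{thm}

\begin{proof}
The implication (4) $\Rightarrow$ (3) is Zhang's theorem. An equivalence preserves noetherian objects and objects of finite length, so (3) $\Rightarrow$ (2), and (2) $\Rightarrow$ (1) is clear.

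Assume (1), and let $F:\Db(\qgr A')\to\Db(\qgr A)$ be an equivalence. By Lemma \ref{lem.dim}, $A$ and $A'$ are quantum polynomial algebras of the same dimension $n$. Let $\La$ be the family over $\oo=k[[s]]$ given by Theorem \ref{thm.generic}.

\medskip
{\it Step 1: Normalizing $F$.}
Put $L_i=F(\cO(i))$. Then $L_{i+n}\cong\Theta L_i$. For $i\le j$, we have $\Hom(L_i,L_j)=A'_{j-i}$ and $\Hom(L_i,L_j[p])=0$ for $p\ne0$. Composition is the multiplication of $A'$.

By Lemma \ref{lem.rank}, $\rho(L_i)=1$. Since $A'$ is a domain, the cone of a nonzero map $\cO(i)\to\cO(j)$ has $\rho=0$. By the same lemma,
\begin{equation}\label{eq.cone}
\rho(\operatorname{cone}(b))=0\quad\text{for every nonzero }b:L_i\to L_j,\ i\le j.
\end{equation}
So the unique cohomology of rank one of $L_i$ lies in a degree independent of $i$. After composing $F$ with a shift, we may assume that this degree is $0$.

\medskip
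{\it Step 2: Deforming the objects $L_i$.}
For $0\le i<n$, represent $L_i$ by a Beilinson complex $P_i$. By (F1) and Lemma \ref{lem.lift} (2), it lifts to a complex $\wt{P}_i$ of free $\La$-modules. For $m\in\ZZ$, set
$$P_{i+nm}=\Theta^mP_i,\qquad \wt{P}_{i+nm}=\wt{\Theta}^m\wt{P}_i,$$
and fix isomorphisms $\pi P_j\cong L_j$ for all $j$. If $i\le j$, the pair $(P_i,P_j)$ satisfies the hypothesis of (F1). So $\Hom^{\bullet}(P_i,P_j)$ has cohomology $A'_{j-i}$ in degree $0$ and no other cohomology. By \eqref{eq.uc},
$$\mathcal{B}_{j,i}:=H^0\Hom^{\bullet}(\wt{P}_i,\wt{P}_j)$$
is a free $\oo$-module with reduction $A'_{j-i}$. These identifications respect composition.

Put $\wt{H}_i=H^0(\wt{P}_i)$ and $H_i=(\wt{H}_i)_K$. By \eqref{eq.uc}, the cohomology of $(\wt{P}_i)_K$ in nonzero degrees has rank zero. The alternating sum of the ranks is the same as for $P_i$, so $H_i$ has rank one.

\medskip
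{\it Step 3: The dual of $H_i$ is free.}
Let $\be$ be a nonzero element of $(\mathcal{B}_{i+nm,i})_K$, where $m\ge0$. After multiplying by a power of $s$, we may assume that $\be\in\mathcal{B}_{i+nm,i}$ and $\overline{\be}\ne0$. By \eqref{eq.cone} and \eqref{eq.uc}, the cone of $\be_K$ has cohomology of rank zero. Thus the induced map $H_i\to\wt{\Theta}^mH_i$ becomes an isomorphism over the graded quotient ring of $\La_K$. In particular, it induces a nonzero map on double duals. With $N_i=H_i^{\ast\ast}$, we obtain an injective $K$-linear map
$$(\mathcal{B}_{i+nm,i})_K\to\Hom(N_i,\wt{\Theta}^mN_i).$$
Its source has dimension $\dim A'_{nm}=\dim(\La_K)_{nm}$. Since $\La_K$ satisfies (B), Lemma \ref{lem.free} shows that $H_i^{\ast}$ is free of rank one.

\medskip
{\it Step 4: Constructing linear maps.}
Let $\phi_i:H_i\to\La_K(c_i)$ be a homogeneous generator of $H_i^{\ast}$. The integer $c_i$ is the least $c$ with $\Hom(H_i,\La_K(c))\ne0$. Since $H_{i+n}\cong\wt{\Theta}H_i$, we have
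\begin{equation}\label{eq.per}
c_{i+n}=c_i+n.
\end{equation}
As $\wt{H}_i$ is finitely generated, we can scale $\phi_i$ so that it maps $\wt{H}_i$ into $\La(c_i)$ but not into $s\La(c_i)$.

For $\be\in\mathcal{B}_{j,i}$, there is a unique $\wt{\psi}_{j,i}(\be)\in(\La_K)_{c_j-c_i}$ such that
$$\phi_j(H^0(\be)(x))=\wt{\psi}_{j,i}(\be)\,\phi_i(x)\qquad(x\in\wt{H}_i).$$
Choose a homogeneous $x$ with $\phi_i(x)\notin s\La$. The left side lies in $\La$ and $\overline{\La}$ is a domain, so $\wt{\psi}_{j,i}(\be)\in\La$. By uniqueness, the maps $\wt{\psi}_{j,i}$ are $\oo$-linear and multiplicative. Reducing them modulo $s$, we obtain linear maps
$$\psi_{j,i}:A'_{j-i}\to A_{c_j-c_i},\qquad \psi_{l,i}(b'b)=\psi_{l,j}(b')\psi_{j,i}(b)$$
for $i\le j\le l$, $b\in A'_{j-i}$ and $b'\in A'_{l-j}$.

We claim that $\psi_{j,i}$ is injective. By \eqref{eq.uc}, $W_i:=\wt{H}_i/s\wt{H}_i$ is naturally a submodule of the rank one module $H^0(P_i)$. The reduction $\overline{\phi}_i:W_i\to A(c_i)$ is nonzero, so $W_i$ has rank one. Hence both the inclusion $W_i\subset H^0(P_i)$ and the map $\overline{\phi}_i$ become isomorphisms after applying $-\otimes_AQ$. If $b\in A'_{j-i}$ is nonzero, then $H^0(b)\otimes_AQ$ is an isomorphism by \eqref{eq.cone}. Therefore
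$$\psi_{j,i}(b)\,\overline{\phi}_i=\overline{\phi}_j\circ H^0(b)|_{W_i}\ne0,$$
which proves the claim.

\medskip
{\it Step 5: The twisting system.}
The space $A'_1$ has dimension $n\ge2$ and embeds in $A_{c_{i+1}-c_i}$. So $c_{i+1}-c_i\ge1$ for all $i$, and \eqref{eq.per} forces $c_{i+1}-c_i=1$. Thus
$$\tau_i:=\psi_{-i,-i-1}:A'_1\to A_1$$
is an isomorphism for every $i\in\ZZ$. Let $R$ and $R'$ be the spaces of relations of $A$ and $A'$. If $\sum u\otimes v\in R'$, then
$$\sum\tau_i(u)\tau_{i+1}(v)=\psi_{-i,-i-2}\Big(\sum uv\Big)=0.$$
Hence $(\tau_i\otimes\tau_{i+1})(R')\subset R$, and equality holds because both spaces have dimension $\binom n2$. Lemma \ref{lem.seq} now gives (4).
\end{proof}

\begin{rem}
The hypothesis on $A$ was used only through the conclusion of Theorem \ref{thm.generic}. So Theorem \ref{thm.main} also holds for any quantum polynomial algebra which satisfies (B) over $k((s))$, by taking the constant family. We do not know whether every quantum polynomial algebra satisfies (B).
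\end{rem}

\section{Coordinate rings of quantum projective spaces}
In this section, we assume that $\operatorname{char}k=0$ and apply Theorem \ref{thm.main} to the standard classes of quantum polynomial algebras.

\begin{cor}\label{cor.list}
Let $A$ be one of the following algebras.
\begin{enumerate}[{\rm (1)}]
\item A Sklyanin algebra $Q_{n,1}(E,\eta)$ over $\mathbb{C}$, for any $n\ge3$, any elliptic curve $E$ and any $\eta\in E$. More generally, any Feigin-Odesskii algebra $Q_{n,r}(E,\eta)$ which is a quantum polynomial algebra.
\item A graded Clifford algebra attached to $n$ quadrics in $\PP^{n-1}$ without common zero.
\item A quantum polynomial algebra with relations $x_ix_j-\al_{ij}x_jx_i=f_{ij}$ for $i<j$, where $\al_{ij}\ne0$ and, for some integer weights of the variables, every monomial of $f_{ij}$ has smaller weight than $x_ix_j$.
\end{enumerate}
Then a noetherian AS-regular domain $A'$ satisfies $\Db(\qgr A')\simeq\Db(\qgr A)$ if and only if it is isomorphic to a twisted algebra of $A$.
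\end{cor}

\begin{proof}
We check that $A$ satisfies Definition \ref{defin.def}.

(1) Sklyanin algebras are quantum polynomial algebras by \cite{TV}. The relations of $Q_{n,r}(E,\eta)$ define a morphism from $E$ to the Grassmannian, and $\eta=0$ gives the commutative polynomial ring (\cite{CKS1}). The Hilbert series is $(1-t)^{-n}$ when $\eta$ is not a torsion point (\cite{CKS2}). Such points are dense and $\mathcal{X}_n$ is closed, so $E$ maps into $\mathcal{X}_n$.

(2) These are quantum polynomial algebras (see \cite{LB}). They are parametrized by an open subset of the Grassmannian of $n$-dimensional spaces of quadrics, which is irreducible. The squares of the coordinates give $S_{\al}$ with $\al_{ij}=-1$ for $i\ne j$.

(3) Rescaling the variables according to their weights gives an orbit of $k^{\times}$ in $\mathcal{X}_n$ whose closure contains the relations of $S_{\al}$.
\end{proof}

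Case (3) includes the algebras of quantum matrices and the homogenized enveloping algebras of finite-dimensional Lie algebras.

The noncommutative projective schemes of $A$ and $A'$ are called isomorphic if there is an equivalence $\qgr A\simeq\qgr A'$ sending $\cO$ to $\cO$. The implication (2) $\Rightarrow$ (3) below is Vit\'oria's conjecture.

\begin{cor}\label{cor.skew}
For skew polynomial algebras $S_{\al}$ and $S_{\be}$ in $n$ variables, the following are equivalent.
\begin{enumerate}[{\rm (1)}]
\item $\Db(\qgr S_{\al})\simeq\Db(\qgr S_{\be})$.
\item The noncommutative projective schemes of $S_{\al}$ and $S_{\be}$ are isomorphic.
\item $\GrMod S_{\al}\simeq\GrMod S_{\be}$.
\item There is a permutation $w$ such that, for all $i,j,l$,
$$\be_{w(i)w(j)}\be_{w(j)w(l)}\be_{w(l)w(i)}=\al_{ij}\al_{jl}\al_{li}.$$
\end{enumerate}
\end{cor}

\begin{proof}
By Theorem \ref{thm.main}, each of (1) and (3) holds if and only if $S_{\be}$ is isomorphic to a twisted algebra of $S_{\al}$. This implies (2), and (2) implies (1). The equivalence of (3) and (4) is \cite[Theorem 2.6]{HU2}, which builds on \cite{V}.
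\end{proof}

For a geometric algebra, the answer can be read off from the point variety.

\begin{cor}\label{cor.geom}
Let $A=\mathcal{A}(E,\sigma)$ be a geometric quantum polynomial algebra which is a deformation of a skew polynomial algebra. Up to isomorphism, the noetherian AS-regular domains $A'$ with $\Db(\qgr A')\simeq\Db(\qgr A)$ are exactly the algebras $\mathcal{A}(E,\tau|_E\sigma)$ with $\tau\in M(E,\sigma)$.
\end{cor}

\begin{proof}
Twisted algebras of $A$ are noetherian AS-regular domains, so this follows from Theorems \ref{thm.main} and \ref{thm.Ma}.
\end{proof}

\begin{exa}
Let $n\ge3$, and assume that $\al_{ij}\al_{jl}\al_{li}\ne1$ for all distinct $i,j,l$. Then $S_{\al}=\mathcal{A}(E,\sigma)$, where $E$ is the union of the lines joining the coordinate points (see \cite[Proposition 4.2]{V}). On the line joining the $i$-th and $j$-th points, $\sigma$ multiplies $x_j/x_i$ by $\al_{ij}$. An automorphism of $E$ that rescales each line in this way is linear if and only if all its triple products equal $1$, and it is then diagonal.

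A linear automorphism $\tau$ preserving $E$ is a monomial matrix. The condition that $(\tau|_E\sigma)^2\sigma^{-2}$ be linear says that $\tau|_E$ and $\sigma$ commute modulo the diagonal torus. It implies the conditions for all other exponents, since $\tau|_E$ and $\sigma$ both normalize this torus. Hence $M(E,\sigma)$ consists of the monomial matrices whose permutation preserves the triple products of $\al$. By Corollary \ref{cor.geom}, these matrices give all the noetherian AS-regular domains $A'$ with $\Db(\qgr A')\simeq\Db(\qgr S_{\al})$.
\end{exa}

On a commutative projective space, every derived autoequivalence is a shift of an autoequivalence of the category of coherent sheaves (\cite{BO}). The last example shows that this fails for deformations. This is why the proof of Theorem \ref{thm.main} uses only the cohomology of rank one of the objects $L_i$.

\begin{exa}\label{exa.sph}
Let $A$ be the homogenized enveloping algebra of $\mathfrak{sl}_2$. It is generated by $e,f,h$ and a central element $z$, with
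$$[h,e]=2ez,\qquad [h,f]=-2fz,\qquad [e,f]=hz.$$
It is covered by Corollary \ref{cor.list} (3). Let $X=\pi(A/(e,f,h))$, a simple object of $\qgr A$. The Chevalley-Eilenberg resolution gives $\Ext^p(X,X)\cong H^p(\mathfrak{sl}_2,k)$, which is $k$ for $p=0,3$ and zero otherwise. By Serre duality there is a nonzero map $X\to\Theta^{-1}X$, and it is an isomorphism because both objects are simple.

Thus $X$ is $3$-spherical, and it defines an autoequivalence $T$ of $\Db(\qgr A)$ (\cite{ST}). By Serre duality again, $\Ext^p(X,\cO)$ is $k$ for $p=3$ and zero otherwise. So there is a triangle
$$\cO\to T(\cO)\to X[-2]\to\cO[1],$$
and $T(\cO)$ has nonzero cohomology in both degrees $0$ and $2$.
\end{exa}

\end{document}
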